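\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\pg}{\mathcal P(G)}
\newcommand{\go}{G^{(0)}}
\newcommand{\gao}{\Gamma^{(0)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[The Brauer Group of a Groupoid]{A Short Proof of the Isomorphism
Theorem for the Brauer Group of a Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumjian, Muhly, Renault and Williams proved that the Brauer group $\Br(G)$ of a
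locally compact groupoid with a Haar system is isomorphic to the group
$\Ext(G,\T)$ of circle extensions of groupoids equivalent to $G$. We give a
short, self-contained proof. A twist is sent to the compact operators on any one
of its representations. This gives a homomorphism from a group to a monoid, whose
kernel consists of the twists with a one-dimensional representation.

The argument uses no stabilization, no cocycles and no classification of
bimodules or automorphisms. It yields all three isomorphism theorems of those
authors, and the fact that $\Br(G)$ is a group comes out as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact groupoid $G$ with a Haar system has a Brauer group $\Br(G)$,
which classifies actions of $G$ on continuous-trace bundles of $C^*$-algebras up
to Morita equivalence. It also has an extension group $\Ext(G,\T)$, assembled
from the central extensions by the circle, or \emph{twists}, of groupoids
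equivalent to $G$. Kumjian, Muhly, Renault and Williams introduced both groups
and proved that they are isomorphic \cite[Theorem~10.1]{kmrw}. Our purpose is to
give a simpler proof.

The theorem joins two classical results. When $G$ is a group, it says that an
action on the compact operators is determined, up to Morita equivalence, by its
Mackey obstruction \cite{mackey}. When $G$ is a space, it is a form of the
Dixmier--Douady classification of continuous-trace algebras \cite{dd}. In general
it underlies Tu's description of $\Br(G)$ as a \v Cech cohomology group
\cite{tu1}.

The proof in \cite{kmrw} goes from algebras to twists. It first shows that
$\Br(G)$ is a group by gluing local bimodules. It then stabilizes, so as to work
with homomorphisms into the projective unitary group. The Brown--Green--Rieffel
description of imprimitivity bimodules is used to factor a Morita equivalence
into an exterior equivalence and a conjugacy, and injectivity rests on a
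realization theorem of Phillips and Raeburn. A separate study of graphs of
homomorphisms handles the inductive limit. Later treatments, for Lie groupoids
\cite[\S2.6]{txl} and in graded or Real settings \cite{tu2,moutuou}, also pass
through stabilization and projective unitary bundles.

All of these steps can be omitted if one goes from twists to algebras and allows
arbitrary Hilbert bundles. Let a twist $E$ over a groupoid $\Gamma$ act on a
Hilbert bundle $H$. Then $\Gamma$ acts on the bundle $\K(H)$ of compact
operators. The Morita class of $\K(H)$ depends only on $E$, since for a second
representation $H'$ the bundle $\K(H',H)$ is an equivalence. Tensor products show
that $E\mapsto[\K(H)]$ is a homomorphism. Its domain is a group, so instead of
analyzing a general Morita equivalence we need only find its kernel. By Schur's
lemma, the kernel consists of the twists that act on a line bundle, and these are
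exactly the twists factored out in the definition of $\Ext$. Finally, Fell's
condition says that every bundle is locally some $\K(H)$, and this gives
surjectivity in the limit.

The ingredients are not new. Twist representations come from Kumjian
\cite{kumjian}. The regular representation, the orbit bundle of
Section~\ref{sec-first} and the passage to an open cover are all used in
\cite{kmrw}, and the multiplicativity of $E\mapsto[\K(H)]$ is noted by Kubota
\cite{kubota}. The bundle of implementing unitaries goes back to Mackey
\cite{mackey} and to Phillips and Raeburn \cite{pr}. The idea of presenting an
algebra as the endomorphisms of a twisted module is familiar from bundle gerbes
\cite{bcmms} and from the twisted sheaves of de Jong and Lieblich. Heinloth and
Schr\"oer \cite{hs} use it to prove an algebraic analogue of the theorem. Our
contribution is to show that these pieces, put in the order above, make a
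complete proof. We use no result of \cite{kmrw}.

Throughout, groupoids, base spaces and principal spaces are locally compact,
Hausdorff and second countable, and groupoids have open range and source maps.
Banach bundles have second countable total spaces; equivalently, their spaces of
$C_0$-sections are separable. Our constructions preserve this condition, since
each new bundle is generated by countably many sections or is a continuous open
image of an old one.

Section~\ref{sec-prelim} contains the definitions. In Section~\ref{sec-first} we
move bundles across a groupoid equivalence, and in Section~\ref{sec-second} we
study the map $E\mapsto[\K(H)]$. The main result, Theorem~\ref{thm-main}, is
proved in Section~\ref{sec-third}. The last section matches our maps with those
of \cite{kmrw}.

\section{Preliminaries}\label{sec-prelim}

Banach bundles are as in \cite[II.13.4]{fd}, so the norm is continuous. Sections
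are always continuous. We use three standard facts, which are Appendix~C,
II.13.18 and II.13.12 of \cite{fd}.
\begin{enumerate}
\item[(B1)] Every element of a Banach bundle lies on a section.
\item[(B2)] Let $B_t$ $(t\in T)$ be Banach spaces, and let $S$ be a vector space
of maps $t\mapsto f(t)\in B_t$. Suppose that each $\|f(\cdot)\|$ is continuous
and that the values of $S$ are dense in each $B_t$. Then $B=\coprod B_t$ has a
unique Banach bundle topology in which the members of $S$ are sections. We say
that $S$, or any set spanning it, \emph{generates} $B$.
\item[(B3)] In that situation let $b_i\in B_{t_i}$, $b\in B_t$ and $t_i\to t$.
Then $b_i\to b$ if and only if $\|b_i-f(t_i)\|\to\|b-f(t)\|$ for all $f\in S$.
\end{enumerate}
By (B3), a fibrewise contractive linear, bilinear or sesquilinear map of bundles
is continuous once it takes generating sections to sections. A continuous map
that is an isometric isomorphism on each fibre is an isomorphism of bundles. We
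use these tests without comment. A pull-back $q^*B$ is generated by the sections
$f\circ q$.

Our Hilbert bundles have nonzero fibres. Inner products are linear in the second
variable, and $\theta_{h,k}v=h\ip kv$. For Hilbert bundles $H$ and $H'$ over $T$,
the sections $\theta_{h,k}$ generate a bundle $\K(H',H)$ whose fibres are the
compact operators $H'_t\to H_t$. Here (B2) applies because the norm of
$\sum\theta_{h_i,k_i}$ is a continuous function of the Gram matrices of $(h_i)$
and $(k_i)$. Composition, adjoints and evaluation are continuous. We put
$\K(H)=\K(H,H)$. Elementary tensors generate $H\otimes H'$, and
$\K(H)\otimes\K(H')=\K(H\otimes H')$.

A $C^*$-bundle is \emph{elementary} if each fibre is isomorphic to the compact
operators on a Hilbert space. It satisfies \emph{Fell's condition} if near each
point it has a section of rank-one projections. The bundles $\K(H)$ have both
properties, and locally there are no others.

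\begin{lem}\label{lem-proj}
An elementary $C^*$-bundle $A$ with a global section $p$ of rank-one projections
is isomorphic to $\K(H)$ for a Hilbert bundle $H$.
\end{lem}

\begin{proof}
Give $H_t=A_tp(t)$ the inner product defined by $\ip ab\,p(t)=a^*b$. Its norm is
the $C^*$-norm, so the sections $ap$ generate a Hilbert bundle. The map
$\theta_{a,b}\mapsto ab^*$ extends to an isomorphism $\K(H_t)\to A_t$ for each
$t$, and takes generating sections to sections.
\end{proof}

A \emph{$G$-bundle} is a Banach bundle $A$ over $\go$ with a continuous action of
$G$ by isometric isomorphisms $\alpha_\gamma:A_{s(\gamma)}\to A_{r(\gamma)}$.
Viewing $\alpha$ as a map $s^*A\to r^*A$, we can test its continuity on
generating sections.

\begin{definition}
A \emph{system} over $G$ is an elementary $C^*$-bundle satisfying Fell's
condition on which $G$ acts continuously by $*$-isomorphisms. A \emph{Morita
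equivalence} between systems $A$ and $B$ is a $G$-bundle whose fibres are
$A_u$--$B_u$ imprimitivity bimodules, with continuous and equivariant module
actions and inner products. The set of Morita equivalence classes of systems is
$\Br(G)$.
\end{definition}

The fibrewise tensor product of two systems is a system, as one sees locally from
Lemma~\ref{lem-proj}. Duals and internal and external tensor products of
imprimitivity bimodules \cite[Chapter~3]{rw} can also be formed fibre by fibre.
The norm of a sum of elementary tensors is computed from inner products, so (B2)
gives a bundle, and (B3) shows that the operations and the diagonal action are
continuous. Hence Morita equivalence is an equivalence relation compatible with
$\otimes$, and $\Br(G)$ is a commutative monoid with identity
$1=[\go\times\C]$. We do not assume that it is a group.

A \emph{circle bundle} is a locally trivial principal $\T$-bundle. A \emph{twist}
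over a groupoid $\Gamma$ is a groupoid $E$ with unit space $\gao$, together with
a homomorphism $j:E\to\Gamma$ that fixes the units and is a circle bundle, such
that $(ze)(z'e')=zz'(ee')$ for $z,z'\in\T$. The isomorphism classes of twists
form an abelian group $\Tw(\Gamma)$ under Baer sum, that is, tensor product of
circle bundles.

A circle bundle $\Lambda$ over $\gao$ gives a twist
$\epsilon(\Lambda)=r^*\Lambda\otimes s^*\overline\Lambda$. Its elements over $g$
are the $\T$-equivariant maps $\Lambda_{s(g)}\to\Lambda_{r(g)}$. These twists
form a subgroup $W$, and
\[
\E(\Gamma):=\Tw(\Gamma)/W .
\]
Every morphism of circle bundles is an isomorphism. Therefore $E\in W$ if and
only if $E$ acts continuously on some circle bundle $\Lambda$ over $\gao$ with
\begin{equation}\label{eq-W}
(ze)\cdot w=z(e\cdot w)=e\cdot(zw)\qquad(z\in\T,\ w\in\Lambda).
\end{equation}

Finally, a \emph{$q$-system} for a continuous map $q:X\to T$ is a family of Radon
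measures $\mu_t$ on $q^{-1}(t)$ such that $t\mapsto\mu_t(f)$ is continuous for
all $f\in C_c(X)$. It is \emph{full} if each $\mu_t$ has support $q^{-1}(t)$. A
Haar system is a full left-invariant $r$-system. We use the usual continuity of
integrals with parameters:
\begin{enumerate}
\item[(I)] Let $t:Y\to T$ be continuous, and let $F$ be a continuous function on
$\{(y,x):t(y)=q(x)\}$ whose support is compact over each compact subset of $Y$.
Then $y\mapsto\int F(y,x)\,d\mu_{t(y)}(x)$ is continuous.
\end{enumerate}
To see this, cut $F$ off in $y$, extend it to an element of $C_c(Y\times X)$, and
approximate uniformly by sums of product functions supported in a fixed compact
set.

\section{The First Isomorphism: Equivalent Groupoids}\label{sec-first}

Let $X$ be a $(\Gamma,G)$-equivalence \cite{mrw}. Thus $\Gamma$ acts on the left
and $G$ on the right, and the actions are free, proper and commuting. The maps
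$r:X\to\gao$ and $s:X\to\go$ are open surjections whose fibres are the $G$-orbits
and the $\Gamma$-orbits, respectively.

A \emph{link} between a $G$-bundle $(A,\alpha)$ and a $\Gamma$-bundle $(C,\beta)$
is an isomorphism $\pi:s^*A\to r^*C$ of Banach bundles over $X$ whose fibre maps
$\pi_x:A_{s(x)}\to C_{r(x)}$ satisfy
\begin{equation}\label{eq-link}
\pi_{gx\gamma}=\beta_g\,\pi_x\,\alpha_\gamma .
\end{equation}
For $C^*$-bundles we require the $\pi_x$ to be $*$-isomorphisms. The notion is
symmetric in $G$ and $\Gamma$: replace $X$ by the opposite equivalence and $\pi$
by $\pi^{-1}$.

\begin{thm}\label{thm-first}
There is an isomorphism of monoids $\rho_X:\Br(\Gamma)\to\Br(G)$ such that
$\rho_X[C]=[A]$ whenever the systems $A$ and $C$ are linked.
\end{thm}

Since $s$ is an open surjection, a convergent net in $\go$ lifts, after passing
to a subnet, to a convergent net in $X$. So continuity over $\go$ can be checked
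after pulling back to $X$. We call this \emph{lifting}.

\begin{lem}\label{lem-descent}
Every $\Gamma$-bundle $(C,\beta)$ is linked to a $G$-bundle.
\end{lem}

\begin{proof}
Let $A$ be the orbit space of $r^*C$ under $g(x,c)=(gx,\beta_gc)$, and project
the orbit $[x,c]$ to $s(x)$. The orbit map is open because $\Gamma$ has open
range and source maps. The projection is continuous and open because
$r^*C\to X\to\go$ is. As $\Gamma$ acts freely and transitively on the fibres of
$s$, the map $c\mapsto[x,c]$ is a bijection from $C_{r(x)}$ onto $A_{s(x)}$. Call
its inverse $\pi_x$. Then $\pi_{gx}=\beta_g\pi_x$, so the Banach space structure
that $\pi_x$ puts on $A_{s(x)}$ depends only on $s(x)$.

Clearly $\pi^{-1}$ is continuous. For $\pi$, suppose that $x_i\to x$ and
$a_i\to[x,c]$, with $a_i\in A_{s(x_i)}$. The orbit map is open, so after passing
to a subnet $a_i=[y_i,c_i]$ with $(y_i,c_i)\to(x,c)$. Write $x_i=g_iy_i$. The
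action is free and proper, so $g_i\to r(x)$, and
$\pi_{x_i}a_i=\beta_{g_i}c_i\to c$. Thus $\pi:s^*A\to r^*C$ is a homeomorphism.
By lifting, $A$ is Hausdorff and inherits the Banach bundle axioms from $C$.

Put $\alpha_\gamma=\pi_x^{-1}\pi_{x\gamma}$ for any $x$ with $s(x)=r(\gamma)$.
This is unchanged when $x$ is replaced by $gx$. It defines an action satisfying
\eqref{eq-link}, and the action is continuous by lifting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-first}]
Consider a continuous equivariant fibrewise operation between $\Gamma$-bundles,
such as a product, an involution, a module action or an inner product. The maps
$\pi_x$ carry it to an operation between linked $G$-bundles. By \eqref{eq-link}
the result depends only on $s(x)$ and is $G$-equivariant, and by lifting it is
continuous. In particular, every system $C$ is linked to an elementary
$C^*$-bundle $A$ with an action of $G$.

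We check Fell's condition at $s(x_0)$. Choose a section $p$ of rank-one
projections in $C$ near $r(x_0)$, and a self-adjoint section $a$ of $A$ with
$\pi_{x_0}a(s(x_0))=p(r(x_0))$. Then $\|\pi_xa(s(x))-p(r(x))\|<\frac14$ on an
open neighborhood $O$ of $x_0$. For $u$ in the open set $s(O)$, the min-max
principle shows that $a(u)$ has one simple eigenvalue above $\frac34$ and the
rest of its spectrum below $\frac14$. Let $f$ be a continuous real function equal
to $0$ below $\frac14$ and to $1$ above $\frac34$. Then $f(a(u))$ is a rank-one
projection, and it is continuous in $u$ by polynomial approximation. So $A$ is a
system.

If $A_1,A_2$ are linked to $C_1,C_2$, then Lemma~\ref{lem-descent} and the first
paragraph turn a Morita equivalence between $C_1$ and $C_2$ into one between
$A_1$ and $A_2$. Hence $\rho_X$ is well defined, and by symmetry it has an
inverse. It is an isomorphism of monoids because the trivial line bundles are
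linked and a tensor product of links is a link.
\end{proof}

\section{The Second Isomorphism: Representations of Twists}\label{sec-second}

A \emph{representation} of a twist $E$ over $\Gamma$ is a Hilbert bundle $H$ over
$\gao$ with a continuous unitary action $U$ of $E$ such that $U_{ze}=zU_e$ for
$z\in\T$. Then $\Ad U_e$ depends only on $j(e)$, and it makes $\K(H)$ a system
over $\Gamma$. Let $\Br_0(\Gamma)$ be the set of classes of those systems whose
underlying bundle is $\K(H)$ for some Hilbert bundle $H$.

\begin{thm}\label{thm-second}
Suppose that $\Gamma$ has a Haar system. Then every twist $E$ has a
representation $(H,U)$, and $E\mapsto[\K(H),\Ad U]$ induces an injective
homomorphism $\kappa_\Gamma:\E(\Gamma)\to\Br(\Gamma)$ with image $\Br_0(\Gamma)$.
\end{thm}

We need two lemmas. The first supplies the regular representation.

\begin{lem}\label{lem-regular}
If $\Gamma$ has a Haar system $\lambda$, every twist $E$ over $\Gamma$ has a
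representation.
\end{lem}

\begin{proof}
Let $S$ be the space of $f\in C_c(E)$ with $f(ze)=\bar zf(e)$. For $f,f'\in S$
the product $\bar ff'$ is a function on $\Gamma$, and
$\ip f{f'}_u=\int\bar ff'\,d\lambda^u$ is continuous in $u$. Let $H_u$ be the
corresponding Hausdorff completion of $S$, and let $f_u$ be the image of $f$. The
maps $u\mapsto f_u$ generate a bundle $H$.

By Tietze's theorem and averaging over $\T$, every function in $C_c(r^{-1}(u))$
with the same symmetry is the restriction of a member of $S$. So $H_u\ne0$, and
by left invariance $(U_ef)(e')=f(e^{-1}e')$ defines a unitary
$H_{s(e)}\to H_{r(e)}$. This is an action, and $U_{ze}=zU_e$. By (I),
\[
\|U_ef_{s(e)}-f'_{r(e)}\|^2
=\int|f(e^{-1}e')-f'(e')|^2\,d\lambda^{r(e)}(j(e'))
\]
is continuous in $e$. Hence $U$ is continuous by (B3).
\end{proof}

Unitaries between fibres of Hilbert bundles are given the strong topology:
$w_i\to w$ if the base points converge and $w_iv(t_i)\to wv(t)$ for every section
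$v$. Here $t_i$ and $t$ are the base points of the domains. By (B3), it follows
that $w_iv_i\to wv$ whenever $v_i\to v$. So evaluation and composition are
continuous. So is the adjoint, since $\|w_i^*h_i-v_i\|=\|h_i-w_iv_i\|$.

\begin{lem}\label{lem-schur}
Let $H'$ and $H$ be Hilbert bundles over $T$, and let $\psi:\K(H')\to\K(H)$ be an
isomorphism of $C^*$-bundles. Then
\[
\Lambda(\psi)=\{(t,w):\text{$w:H'_t\to H_t$ is unitary and $\Ad w=\psi_t$}\}
\]
is a circle bundle over $T$.
\end{lem}

\begin{proof}
Near a given point choose a section $k$ of unit vectors in $H'$. Then
$P=\psi(\theta_{k,k})$ is a section of rank-one projections. Applying $P$ to a
suitable section of $H$ and normalizing, we get a section $h$ of unit vectors
with $Ph=h$ on a smaller neighborhood $O$. For $t\in O$ put
\[
w_tv=\psi_t(\theta_{v,k(t)})\,h(t).
\]
Since $\theta_{v,k}^*\theta_{v',k}=\ip v{v'}\theta_{k,k}$, the map $w_t$ is an
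isometry. It satisfies $w_ta=\psi_t(a)w_t$, so its range is invariant under
$\K(H_t)$, and therefore $w_t$ is unitary. The formula shows that $t\mapsto w_t$
is continuous. By Schur's lemma, every $w$ in the fibre over $t$ is $zw_t$ for a
unique $z\in\T$, namely $z=\ip{h(t)}{wk(t)}$. So $(t,z)\mapsto(t,zw_t)$ is a
homeomorphism of $O\times\T$ onto $\Lambda(\psi)|_O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-second}]
\emph{The homomorphism.} Let $(H,U)$ and $(H',U')$ be representations of $E$. The
map $b\mapsto U_eb\,U_e'^{\,*}$ depends only on $j(e)$, and makes $\K(H',H)$ a
$\Gamma$-bundle. With the inner products $bc^*$ and $b^*c$, it is a Morita
equivalence between $\K(H)$ and $\K(H')$. So, by Lemma~\ref{lem-regular},
$\kappa(E)=[\K(H),\Ad U]$ is well defined on $\Tw(\Gamma)$. The tensor product of
representations of $E$ and $F$ is a representation of $E+F$, so
$\kappa(E+F)=\kappa(E)\kappa(F)$.

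\emph{The kernel.} The twist $\epsilon(\Lambda)$ is represented on the line
bundle $\Lambda\times_\T\C$, whose compact operators form the trivial system.
Thus $\kappa=1$ on $W$.

Conversely, suppose that $\kappa(E)=1$. Let $(N,V)$ be a Morita equivalence
between $\K(H)$ and $\gao\times\C$. Then $N$ is a Hilbert bundle and $V$ is a
unitary action of $\Gamma$. Sending $\theta_{m,n}$ to the $\K(H)$-valued inner
product of $m$ and $n$ gives an isomorphism $\psi:\K(N)\to\K(H)$ that intertwines
$\Ad V$ and $\Ad U$. Hence
\[
e\cdot w=U_e\,w\,V_{j(e)}^*
\]
is a continuous action of $E$ on the circle bundle $\Lambda(\psi)$. It satisfies
\eqref{eq-W}, so $E\in W$.

If now $\kappa(E)=\kappa(F)$, then $\kappa(E-F)=\kappa(F)\kappa(-F)=1$, so
$E-F\in W$. Thus $\kappa$ induces an injective homomorphism on $\E(\Gamma)$.

\emph{The image.} It lies in $\Br_0(\Gamma)$ by construction. Given a system
$(\K(H),\beta)$, regard $\beta$ as an isomorphism $\K(s^*H)\to\K(r^*H)$ over
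$\Gamma$. The circle bundle $\Lambda(\beta)$ is a twist under the product
$(g,w)(g',w')=(gg',ww')$. It is represented on $H$ by $U_{(g,w)}=w$, and
$\Ad U=\beta$.
\end{proof}

\section{The Third Isomorphism: $\Ext(G,\T)$}\label{sec-third}

Let $G$ have a Haar system. A \emph{principal $G$-space} is a free and proper
right $G$-space $X$ for which $s:X\to\go$ is an open surjection. Its
\emph{imprimitivity groupoid} $G^X$ is the quotient of
$X*X=\{(x,y):s(x)=s(y)\}$ by the diagonal action. The product is
$[x,y][y,y']=[x,y']$, and the unit space is $X/G$. With the action
$[x,y]\,y=x$, the space $X$ is a $(G^X,G)$-equivalence \cite[Theorem~3.5]{mw}.

Let $\pg$ be the collection of principal $G$-spaces that carry a full $s$-system
$\mu$ which is \emph{equivariant}: the map $y\mapsto y\gamma$ takes
$\mu_{r(\gamma)}$ to $\mu_{s(\gamma)}$. For $X\in\pg$ the groupoid $G^X$ has a
Haar system (Lemma~\ref{lem-pg} below), so we may define
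\[
\tau_X:=\rho_X\circ\kappa_{G^X}:\E(G^X)\longrightarrow\Br(G).
\]

Write $Y\preceq X$ if there is a continuous, open, equivariant surjection
$\phi:X\to Y$. Such a map induces a homomorphism
$\tilde\phi[x,y]=[\phi(x),\phi(y)]$ from $G^X$ to $G^Y$. Pulling back by
$\tilde\phi$ preserves Baer sums and twists of the form $\epsilon(\Lambda)$, so
it gives a homomorphism $\Phi_{Y,X}:\E(G^Y)\to\E(G^X)$. By definition,
\[
\Ext(G,\T)=\varinjlim_{X\in\pg}\E(G^X).
\]
We denote the canonical maps by $h_X:\E(G^X)\to\Ext(G,\T)$. That the limit makes
sense is part of the theorem.

\begin{thm}\label{thm-main}
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar
system.
\begin{enumerate}
\item Each $\tau_X$ is an injective homomorphism.
\item If $Y\preceq X$, then $\tau_X\circ\Phi_{Y,X}=\tau_Y$. The map $\Phi_{Y,X}$
is independent of $\phi$, and these maps form a directed system.
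\item The monoid $\Br(G)$ is a group, and there is an isomorphism
$\tau:\Ext(G,\T)\to\Br(G)$ with $\tau\circ h_X=\tau_X$ for all $X$. Each $h_X$ is
injective.
\end{enumerate}
\end{thm}

The following facts are known (compare \cite{renault} and
\cite[\S\S5,~9]{kmrw}), and we include the short proofs.

\begin{lem}\label{lem-pg}
If $X\in\pg$, then $G^X$ has a Haar system. The collection $\pg$ is directed.
\end{lem}

\begin{proof}
For $x\in X$, the map $y\mapsto[x,y]$ is a homeomorphism of $s^{-1}(s(x))$ onto
the range fibre of $G^X$ over $xG$. By equivariance, the image of $\mu_{s(x)}$
depends only on $xG$. These measures have full support, and they are left
invariant because $[x',x][x,y]=[x',y]$. If $x$ and $[x,y]$ stay in compact sets,
then so does $y=[x,y]^{-1}x$. Hence (I) gives continuity.

For $X,Y\in\pg$, the fibre product $X*Y$ over $\go$ is a principal $G$-space
under the diagonal action. By (I), the product measures form a full equivariant
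$s$-system on it. The two projections show that $X\preceq X*Y$ and
$Y\preceq X*Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (a) follows from Theorems \ref{thm-first} and~\ref{thm-second}.

For (b), let $H$ be a representation of a twist $E$ over $G^Y$, and let $\pi$ be
a link over $Y$ between a system $A$ and $\K(H)$. The twist $\tilde\phi^*E$ is
represented on $\tilde\phi^*H$. Since
$\phi(gx\gamma)=\tilde\phi(g)\phi(x)\gamma$, the maps $\pi_{\phi(x)}$ form a link
over $X$ between $A$ and $\K(\tilde\phi^*H)$. Thus
$\tau_X[\tilde\phi^*E]=[A]=\tau_Y[E]$. Since $\tau_X$ is injective,
$\Phi_{Y,X}=\tau_X^{-1}\tau_Y$. This does not involve $\phi$, and it gives the
composition law.

Compatible injections induce an injective homomorphism $\tau$ on the limit, and
$h_X$ is injective because $\tau\circ h_X=\tau_X$. It remains to show that $\tau$
is onto; then $\Br(G)$, being the image of a group, is a group.

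Let $A$ be a system over $G$. By Fell's condition there are a countable open
cover $\{O_i\}$ of $\go$ and sections $p_i$ of rank-one projections in $A$ over
$O_i$. Put
\[
X=\{(i,\gamma):r(\gamma)\in O_i\},\qquad
s(i,\gamma)=s(\gamma),\qquad (i,\gamma)\eta=(i,\gamma\eta).
\]
This is a disjoint union of open subsets of $G$ invariant under right
translation, and it is a principal $G$-space with $X/G=\coprod O_i$. Inversion
turns the Haar system of $G$ into a full equivariant $s$-system on $G$.
Restricting this system to each piece shows that $X\in\pg$.

As in the proof of Theorem~\ref{thm-first}, there is a link $\pi$ between $A$ and
a system $C$ over $G^X$. Then $(i,u)\mapsto\pi_{(i,u)}(p_i(u))$ is a global
section of rank-one projections in $C$. By Lemma~\ref{lem-proj} we have
$[C]\in\Br_0(G^X)$, so $[C]$ is in the image of $\kappa_{G^X}$. Hence
$[A]=\rho_X[C]$ is in the image of $\tau_X$.
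\end{proof}

\section{Additional Remarks}

Nothing above depends on the following comparisons. They show that we have proved
the statements of \cite{kmrw} for the same groups and the same maps.

\begin{remark}
The bundle built in Lemma~\ref{lem-descent} is the bundle induced by the opposite
equivalence. So $\rho_X$ is the map $\phi^{X^{\mathrm{op}}}$ of \cite{kmrw}, and
Theorem~\ref{thm-first} gives their Theorem~4.1. Brown and Goehle \cite{bg} have
extended that result to more general bundles.

A system has zero Dixmier--Douady class exactly when its bundle is some $\K(H)$
\cite[10.7.15]{dix}, so our $\Br_0(\Gamma)$ is the group of that name in
\cite{kmrw}. Their map $\Theta_\Gamma$ is defined by choosing a representative
$(\K(H),\beta)$ with $H=\gao\times\ell^2$ and taking the twist $\Lambda(\beta)$.
The last step in the proof of Theorem~\ref{thm-second} therefore shows that
$\kappa_\Gamma=\Theta_\Gamma^{-1}$. Consequently
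$\tau_X=\phi^{X^{\mathrm{op}}}\circ\Theta_{G^X}^{-1}$, exactly as in
\cite[Theorem~10.1]{kmrw}.
\end{remark}

\begin{remark}
In \cite{kmrw} the group $\E(\Gamma)$ has a second description. Twists $E$ and
$F$ are identified if there is an $(E,F)$-equivalence $Z$ on which the two circle
actions agree and for which $Z/\T\cong\Gamma$ as a
$(\Gamma,\Gamma)$-equivalence. This is the same as $E-F\in W$. Given $Z$, the
twist $E-F$ acts on $Z|_{\gao}$ by $w\mapsto ewf^{-1}$, and \eqref{eq-W} holds.
Conversely, if $E\cong F+\epsilon(\Lambda)$, one can take
$Z=r^*\Lambda\otimes F$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bcmms} P.~Bouwknegt, A.~L. Carey, V.~Mathai, M.~K. Murray and
D.~Stevenson, \emph{Twisted $K$-theory and $K$-theory of bundle gerbes}, Comm.
Math. Phys. \textbf{228} (2002); arXiv:hep-th/0106194.

\bibitem{bg} J.~H. Brown and G.~Goehle, \emph{The Brauer semigroup of a groupoid
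and a symmetric imprimitivity theorem}, Trans. Amer. Math. Soc. \textbf{366}
(2014); arXiv:1206.2064.

\bibitem{dix} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{dd} J.~Dixmier and A.~Douady, \emph{Champs continus d'espaces
hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963),
227--284.

\bibitem{fd} J.~M.~G. Fell and R.~S. Doran, \emph{Representations of
$*$-algebras, locally compact groups, and Banach $*$-algebraic bundles}, vol.~1,
Academic Press, Boston, 1988.

\bibitem{hs} J.~Heinloth and S.~Schr\"oer, \emph{The bigger Brauer group and
twisted sheaves}, J. Algebra \textbf{322} (2009); arXiv:0803.3563.

\bibitem{kubota} Y.~Kubota, \emph{Notes on twisted equivariant $K$-theory for
$C^*$-algebras}, Internat. J. Math. \textbf{27} (2016); arXiv:1511.05312.

\bibitem{kumjian} A.~Kumjian, \emph{On equivariant sheaf cohomology and
elementary $C^*$-bundles}, J. Operator Theory \textbf{20} (1988), 207--240.

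\bibitem{kmrw} A.~Kumjian, P.~S. Muhly, J.~N. Renault and D.~P. Williams,
\emph{The Brauer group of a locally compact groupoid}, Amer. J. Math.
\textbf{120} (1998), 901--954; arXiv:funct-an/9706004.

\bibitem{mackey} G.~W. Mackey, \emph{Unitary representations of group
extensions.~I}, Acta Math. \textbf{99} (1958), 265--311.

\bibitem{moutuou} E.~M. Moutuou, \emph{Graded Brauer groups of a groupoid with
involution}, J. Funct. Anal. \textbf{266} (2014); arXiv:1202.2057.

\bibitem{mrw} P.~S. Muhly, J.~N. Renault and D.~P. Williams, \emph{Equivalence
and isomorphism for groupoid $C^*$-algebras}, J. Operator Theory \textbf{17}
(1987), 3--22.

\bibitem{mw} P.~S. Muhly and D.~P. Williams, \emph{Groupoid cohomology and the
Dixmier--Douady class}, Proc. London Math. Soc. (3) \textbf{71} (1995), 109--134.

\bibitem{pr} J.~Phillips and I.~Raeburn, \emph{Automorphisms of $C^*$-algebras
and second \v Cech cohomology}, Indiana Univ. Math. J. \textbf{29} (1980),
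799--822.

\bibitem{rw} I.~Raeburn and D.~P. Williams, \emph{Morita equivalence and
continuous-trace $C^*$-algebras}, Math. Surveys Monogr., vol.~60, Amer. Math.
Soc., Providence, 1998.

\bibitem{renault} J.~Renault, \emph{Repr\'esentation des produits crois\'es
d'alg\`ebres de groupo\"{\i}des}, J. Operator Theory \textbf{18} (1987), 67--97.

\bibitem{tu1} J.-L. Tu, \emph{Groupoid cohomology and extensions}, Trans. Amer.
Math. Soc. \textbf{358} (2006), 4721--4747.

\bibitem{tu2} J.-L. Tu, \emph{Twisted $K$-theory and Poincar\'e duality}, Trans.
Amer. Math. Soc. \textbf{361} (2009); arXiv:math/0609556.

\bibitem{txl} J.-L. Tu, P.~Xu and C.~Laurent-Gengoux, \emph{Twisted $K$-theory of
differentiable stacks}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004),
841--910.

\end{thebibliography}

\end{document}
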